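\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Quot}{\operatorname{Quot}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Inc}{\operatorname{Inc}}
\newcommand{\tr}{\operatorname{tr}}
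\newcommand{\id}{\operatorname{id}}

\title{Hilbert schemes of points on normal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A surface singularity is canonical when it is both Gorenstein and rational. For surfaces with such singularities, Craw and Yamagishi proved that the reduced Hilbert scheme of $n$ points is a normal variety. We study what happens when either hypothesis is dropped. We construct a single normal Gorenstein surface whose Hilbert schemes of points satisfy Murphy's law: every singularity type defined over $\QQ$ occurs on them. For rational singularities, we prove that every elementary component is unirational and we describe its general ideal; on a toric surface, every elementary component is a Grassmannian. For the cone over a rational normal curve of any degree, we list all irreducible components of the Hilbert scheme of $n$ points for every $n$.
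\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $S$ be a normal quasi-projective surface over an algebraically closed field $\kk$ of characteristic zero. If $S$ is nonsingular, then $\Hilb^n(S)$ is nonsingular and irreducible by Fogarty~\cite{Fogarty}. If $S$ has canonical singularities, then $\Hilb^n(S)$ is irreducible by Zheng~\cite{Zheng}, and Craw--Yamagishi~\cite{CY} showed that its reduced subscheme is normal with canonical singularities. Irreducibility can fail for worse singularities. It fails for large $n$ on cones over curves of degree at least five~\cite{MP}, on the cone over the twisted cubic~\cite{Zheng}, and at hypersurface singularities of multiplicity at least five~\cite{GL}. Two basic questions remain: how singular can $\Hilb^n(S)$ be, and what are its irreducible components?

Canonical surface singularities are those that are both Gorenstein and rational. Our first result shows that the Gorenstein condition alone imposes no restriction on the Hilbert scheme. Following Vakil~\cite{Vakil}, a \emph{singularity type} is a class of pointed $\kk$-schemes of finite type under the equivalence relation generated by smooth morphisms. It is \emph{defined over $\QQ$} if it contains a pair $(V_\kk,v)$ with $V$ of finite type over $\QQ$.

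\begin{theorem}\label{thm:murphy}
There is a normal Gorenstein surface $S$, the affine cone over a nonsingular projective curve, such that:
\begin{enumerate}
\item[(i)] every singularity type defined over $\QQ$ occurs on $\Hilb^n(S)$ for some $n$; and
\item[(ii)] every variety over $\kk$ that is defined over $\overline{\QQ}$ receives a dominant rational map from an irreducible component of $\Hilb^n(S)$ for some $n$.
\end{enumerate}
\end{theorem}

The surface is written down in Section~\ref{sec:surface}. The closest earlier results concern affine spaces of large dimension. Erman~\cite{Erman} proved Murphy's law for Hilbert function strata, Jelisiejew~\cite{Jel20} proved it up to retraction for the Hilbert schemes of points on $\mathbb{A}^{16}_\ZZ$, and Farkas--Pandharipande--Sammartano~\cite{FPS} found irrational components for $\mathbb{A}^{12}$. In Theorem~\ref{thm:murphy} the ambient variety has dimension two, and no retraction is involved.

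Rationality, by contrast, imposes strong restrictions. Call an irreducible component of $\Hilb^n(S)$ \emph{elementary at $p$} if all subschemes that it parametrises are supported at $p\in S$. Every component is assembled from elementary ones and reduced points (Lemma~\ref{lem:elementary}). Write $(A,\fm)$ for the complete local ring at $p$, write $\omega$ for its canonical module, and let $\tr(\omega)\subseteq A$ be the sum of the images of all homomorphisms $\omega\to A$. Each exceptional cycle $Z$ on the minimal resolution $\tS\to\Spec A$ with $-Z$ nef defines an integrally closed ideal $B_Z:=H^0(\cO_{\tS}(-Z))$.

\begin{theorem}\label{thm:rational}
Let $p\in S$ be a rational singularity, and let $H\subseteq\Hilb^n(S)$ be a component that is elementary at $p$. Then:
\begin{enumerate}
\item[(i)] there is a cycle $Z$ such that the general ideal $I\in H$ satisfies $I\cO_{\tS}=\cO_{\tS}(-Z)$ and $I\omega=B_Z\omega$, and hence $\tr(\omega)B_Z\subseteq I\subseteq B_Z$; and
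\item[(ii)] $H$ is unirational.
\end{enumerate}
\end{theorem}

The ring $A$ is \emph{nearly Gorenstein} if $\fm\subseteq\tr(\omega)$ \cite{HHS}. All cyclic quotient surface singularities have this property~\cite{CS}, and further rational examples are classified in~\cite{MOWY}.

\begin{corollary}\label{cor:toric}
Let $S$ be a toric surface or, more generally, a surface whose singularities are rational and nearly Gorenstein. Every elementary component of $\Hilb^n(S)$ is the Grassmannian of all ideals of colength $n$ between $\fm B_Z$ and $B_Z$, for some $Z$. If $e$ is the largest multiplicity of a point of $S$, then
\[
\dim\Hilb^n(S)=\max\{2,e/2\}\,n+O(\sqrt n).
\]
\end{corollary}

\subsection{Cones over rational normal curves}
For $d\geq2$, let $C_d$ be the affine cone over the rational normal curve of degree $d$. Here we can decide exactly which Grassmannians are components. Every integer $m\geq1$ has a unique expression
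\[
m=k+d\binom k2+s\qquad\text{with }k\geq1\text{ and }0\leq s\leq kd.
\]
The ideals of colength $m$ between $\fm^{k+1}$ and $\fm^k$ form a Grassmannian $G_m$ of dimension $s(kd+1-s)$. We call $m$ \emph{admissible} if
\begin{equation}\label{eqn:admissible}
(d-1)(kd-s)\geq kd\qquad\text{and}\qquad(d-1)(s+1)\geq kd+2.
\end{equation}

\begin{theorem}\label{thm:cones}
For $d\geq2$ and $n\geq1$, the irreducible components of $\Hilb^n(C_d)$ are the closure of the locus of reduced subschemes, together with one component for each admissible $m\leq n$. The general member of the latter is the union of a subscheme from $G_m$ and $n-m$ reduced points. The Hilbert scheme is generically reduced along every component.
\end{theorem}

No integer is admissible for $d=2$, in agreement with \cite{Zheng}. For the twisted cubic, the admissible integers are $6j^2+2j=8,28,60,\dots$. For $d\geq4$ they have density $(d-3)/(d-1)$. Complete lists of components for all $n$ are known for certain singular curves~\cite{Luan,RS}, but we know of no earlier list for a surface whose Hilbert schemes are reducible.

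We do not determine which Grassmannians are components for an arbitrary toric surface. Nor do we address the question \cite[Problem~XIII]{Jel23} of whether $\Hilb^n(S)$ is reduced for canonical $S$. However, Example~\ref{exa:nonreduced} shows that reducedness fails for a singularity that is rational and log canonical.

\subsection{Sketch of the proofs}
The families $G_m$ are of the kind introduced by Iarrobino~\cite{Iarrobino}. We first show that they are generically open in the Hilbert scheme, and likewise in Quot schemes, under numerical conditions such as \eqref{eqn:admissible}. As in the work of Iarrobino--Emsalem~\cite{IE} and Jelisiejew~\cite{Jel19}, this amounts to the vanishing of tangent vectors of negative degree. The key observation is that for $d\geq4$ the conditions leave unbounded room. Consequently, on a finite flat cover of the cone, the Hilbert scheme contains the deformation theory of every module over the fibre at the vertex, up to free summands (Proposition~\ref{prop:cover}). We apply this to a cover whose fibre is a complete intersection, and we encode configurations of points and lines in modules over that fibre. Theorem~\ref{thm:murphy} then follows from Mn\"ev--Sturmfels universality~\cite{LV}, which is also the starting point in \cite{Vakil} and \cite{Schmiermann}.

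For Theorem~\ref{thm:rational} we deform an ideal through its module of syzygies, an idea used for rational double points by Zheng~\cite{Zheng}. We keep this module fixed and move only its embedding in a free module. A vanishing theorem of Esnault~\cite{Esnault} then gives part (i). The pullback of the ideal to $\tS$ is an extension of $\cO_{\tS}(-Z)$ by a sheaf on the exceptional curves, and we parametrise all such extensions by affine spaces. Theorem~\ref{thm:cones} combines the two methods with an explicit deformation.

\medskip
\noindent\textbf{Notation.} Surfaces are connected, points are closed, and irreducible components carry the reduced structure. We write $P=\kk[x,y]$ with its standard grading. For a graded $P$-module $F$ we set $F^{(d)}:=\bigoplus_j F_{jd}$, and for a subspace $U\subseteq F_N$ we set
\[
(U:P_b):=\{f\in F_{N-b}\mid P_bf\subseteq U\}.
\]
The Quot scheme $\Quot_\Lambda(M)$ parametrises the finite length quotients of a module $M$ over a commutative $\kk$-algebra $\Lambda$.

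\section{Grassmannians in Quot schemes}\label{sec:grass}

Fix $d\geq2$ and let $R:=P^{(d)}$, so that $C_d=\Spec R$. In this section we find open subschemes of Quot schemes over $R$, and we transfer them to Hilbert schemes of finite covers.

\subsection{General spaces of binary forms}

\begin{lemma}\label{lem:binary}
Let $U\subseteq P_N$ be a general subspace of codimension $s\leq N$. For $a\geq1$ and $1\leq b\leq N$:
\begin{enumerate}
\item[(i)] $P_{a-1}U=P_{N+a-1}$ if and only if $a(N-s)\geq N$; and
\item[(ii)] $(U:P_b)=0$ if and only if $(b+1)(s+1)\geq N+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The two conditions say that $P_{a-1}\otimes U\to P_{N+a-1}$ is surjective and that $P_{N-b}\to\Hom_\kk(P_b,P_N/U)$ is injective. Comparing dimensions shows that the inequalities are necessary.

Both conditions are open. The first survives enlarging $U$ and the second survives shrinking $U$, so examples suffice for the converse. For (i), take the span of the $\lceil N/a\rceil+1$ monomials $x^iy^{N-i}$ with $a\mid i$ or $i=N$. For (ii), take the span of the monomials $x^iy^{N-i}$ with $i\not\equiv b$ modulo $b+1$, which has codimension $\lfloor(N+1)/(b+1)\rfloor$.
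\end{proof}

\subsection{The tangent space}
Let $F=\bigoplus_iP(-e_i)$ be a graded free module of finite rank with $0\leq e_i<d$. Let $N=kd$ with $k\geq1$. Each subspace $U\subseteq F_N$ defines an $R$-submodule
\[
I_U:=U\oplus\bigoplus_{j>k}F_{jd}\subseteq F^{(d)},
\]
and this embeds each Grassmannian of $F_N$ as a closed subscheme of $\Quot_R(F^{(d)})$.

\begin{proposition}\label{prop:rigid}
Suppose that for some $1\leq a\leq d-1$ we have
\begin{equation}\label{eqn:rigid}
P_{a-1}U=F_{N+a-1}\qquad\text{and}\qquad(U:P_{d-a})=0.
\end{equation}
Then the Grassmannian coincides with $\Quot_R(F^{(d)})$, as a scheme, in a neighbourhood of $I_U$.
\end{proposition}

\begin{proof}
The Grassmannian is nonsingular, so it is enough to show that the tangent spaces agree. The first condition implies that $U$ generates $I_U$. Hence the graded space $\Hom_R(I_U,F^{(d)}/I_U)$ vanishes in positive degrees and equals $\Hom_\kk(U,F_N/U)$ in degree zero. We must show that a homomorphism $\varphi$ of degree $-jd$ with $j\geq1$ is zero.

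Let $u_1,\dots,u_g$ be a basis of $U$, so $\varphi(u_i)\in F_{N-jd}$, and set $J:=PU\subseteq F$. The module $F/J$ vanishes in degrees at least $N+a-1$. Now $\Tor_1^P(J,\kk)=\Tor_2^P(F/J,\kk)$ is the socle of $F/J$ shifted up by two. Therefore the $P$-linear relations among the $u_i$ are generated by those with coefficients of degree at most $a$.

Take a relation $\sum p_iu_i=0$ with $p_i\in P_a$, and set $f:=\sum p_i\varphi(u_i)\in F$. For $h\in P_{d-a}$, the coefficients $hp_i$ lie in $R$, so $hf\in I_U$. If $j\geq2$, this forces $hf=0$ by degree. If $j=1$, it gives $f\in(U:P_{d-a})$. In both cases $f=0$. Since $F$ is torsion-free, the same conclusion holds for relations of lower degree. Thus $u_i\mapsto\varphi(u_i)$ defines a $P$-linear map $J\to F$. It extends to $F\to F$, because $F/J$ has finite length and $F$ has depth two. An endomorphism of $F$ of degree $-jd$ is zero since $0\leq e_i<d$, so $\varphi=0$.
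\end{proof}

\subsection{Finite flat covers}
Now assume that $d\geq4$, and that the module $F$ above is a commutative graded $P$-algebra with $F_0=\kk$. Set $R':=F^{(d)}$, with irrelevant ideal $R'_+$.

\begin{proposition}\label{prop:cover}
Let $A$ be a commutative $R'$-algebra that is free of finite rank as a module, and let $\Lambda:=A/R'_+A$. For every finite-dimensional $\Lambda$-module $Q$, there are integers $n,l,r$ and an open subscheme of $\Quot_\Lambda(\Lambda^l)$ that:
\begin{enumerate}
\item[(i)] contains a point whose quotient module is isomorphic to $Q\oplus\Lambda^r$; and
\item[(ii)] is isomorphic to an open subscheme of $\Hilb^n(\Spec A)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $N=kd$ be large. In each summand $P_{N'}$ of $F_N$, choose a general subspace of codimension $\lfloor(N'+1)/(d-1)\rfloor$, and inside it a general subspace of dimension $\lceil N'/2\rceil+1$. As $d\geq4$, their dimensions differ by at least $N'/6-1$. Taking direct sums and applying Lemma~\ref{lem:binary}, we obtain $U_1\subseteq U_2\subseteq F_N$ with
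\[
P_1U_1=F_{N+1},\qquad(U_2:P_{d-2})=0,\qquad\dim U_2/U_1\geq\dim Q.
\]
Write $U_2=U_1\oplus U'$, choose a surjection of $\Lambda$-modules $\Lambda\otimes U'\to Q$, and define
\[
U:=(\Lambda\otimes U_1)\oplus\ker(\Lambda\otimes U'\to Q)\subseteq\Lambda\otimes F_N.
\]
The quotient of $\Lambda\otimes F_N$ by $U$ is $Q\oplus\Lambda^r$, where $r=\dim F_N/U_2$.

A basis of $A$ over $R'$ identifies the $R$-module $A$ with $(\Lambda\otimes F)^{(d)}$, where the vector space $\Lambda$ is placed in degree zero. The parts of degree at least $N$ and greater than $N$ are the ideals $R'_{\geq N}A$ and $R'_{>N}A$, and their quotient is the free $\Lambda$-module $\Lambda\otimes F_N$. Since $\Lambda\otimes U_1\subseteq U\subseteq\Lambda\otimes U_2$, the subspace $U$ satisfies \eqref{eqn:rigid} with $a=2$. By Proposition~\ref{prop:rigid}, the scheme $\Quot_R(A)$ coincides near $I_U$ with a Grassmannian of $\Lambda\otimes F_N$.

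The Hilbert scheme of $\Spec A$ is the closed subscheme of $\Quot_R(A)$ where the submodule is stable under $A$. On the Grassmannian, this condition cuts out $\Quot_\Lambda(\Lambda\otimes F_N)$.
\end{proof}

Write $\fM_\Lambda$ for the stack of finite-dimensional $\Lambda$-modules. Surjections from a free module lift along nilpotent thickenings, so the forgetful morphism
\begin{equation}\label{eqn:forget}
\Quot_\Lambda(\Lambda^l)\longrightarrow\fM_\Lambda
\end{equation}
is smooth.

\begin{example}\label{exa:nonreduced}
Take $d=4$, $F=P$ and $A=R[t]/(t^2-g)$ for a squarefree quartic $g\in P_4$. Then $\Spec A$ is the quotient of the simple elliptic singularity $t^2=g(x,y)$ by the fourth roots of unity, scaling $x$ and $y$. It is rational and log canonical, and its resolution graph is a $(-4)$-curve meeting four $(-2)$-curves.

Apply Proposition~\ref{prop:cover} to the module $Q=\kk$ over $\Lambda=\kk[t]/(t^2)$. A nonempty open subset of the Hilbert scheme then has the singularities of the scheme of square-zero matrices of size $2r+1$ and rank $r$. These matrices form a single conjugacy class. The trace is a nilpotent function on this scheme, and it is nonzero because the $1\times1$ Jordan block deforms to $\varepsilon$ over $\kk[\varepsilon]/(\varepsilon^2)$. Hence $\Hilb^n(\Spec A)$ is generically non-reduced along some component, for suitable $n$.
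\end{example}

\section{Murphy's law on a Gorenstein surface}

We now apply Proposition~\ref{prop:cover} to one particular cover in order to prove Theorem~\ref{thm:murphy}.

\subsection{The surface}\label{sec:surface}
Choose $f\in P_4$ and $g_1,\dots,g_8\in P_8$ such that the product $fg_1\cdots g_8$ is squarefree. With $\deg z=2$ and $\deg t_i=4$, define
\[
F:=P[z]/(z^2-f),\qquad\widetilde A:=F[t_1,\dots,t_8]/(t_1^2-g_1,\dots,t_8^2-g_8),\qquad A:=\widetilde A^{(4)},
\]
and let $S:=\Spec A$.

\begin{lemma}\label{lem:surface}
The surface $S$ is normal and Gorenstein, and it is the cone over a nonsingular curve.
\end{lemma}

\begin{proof}
At a nonzero point of $\mathbb{A}^2$, at most one of $f,g_1,\dots,g_8$ vanishes, and it does so to first order. So $\widetilde A$ is a graded complete intersection with an isolated singularity, and hence a normal domain. The fourth roots of unity act freely away from the vertex, with invariant ring $A$, so $A$ is also normal with an isolated singularity. We have $\omega_{\widetilde A}\cong\widetilde A(32)$, whence $\omega_A=(\omega_{\widetilde A})^{(4)}$ is free. Finally, $A$ is generated by $P_4$, $zP_2$ and the $t_i$, all of which have the same degree.
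\end{proof}

The algebra $A$ is free over $R'=F^{(4)}$, and $F\cong P\oplus P(-2)$, so Proposition~\ref{prop:cover} applies. After renaming the $t_i$, the fibre is
\[
\Lambda=\kk[\xi_0,\xi_1,\xi_2,\eta_0,\dots,\eta_4]/(\xi_i^2,\eta_j^2).
\]
This algebra is self-injective. We write $D\subset\Lambda$ for the subalgebra generated by $\xi_0$ and $\eta_0$.

\subsection{Incidence schemes}
Let $\Gamma$ be a finite bipartite graph whose two kinds of vertices are called points and lines. The \emph{incidence scheme} $\Inc(\Gamma)$ parametrises tuples of subspaces $\Pi_v\subset\kk^3$, of dimension one when $v$ is a point and two when $v$ is a line. For $v\neq v'$, we impose the closed condition $\Pi_v\subseteq\Pi_{v'}$ if $v$ is a point joined to the line $v'$, and the open condition $\Pi_v\not\subseteq\Pi_{v'}$ otherwise.

\begin{theorem}[Mn\"ev--Sturmfels universality]\label{thm:mnev}
Let $V$ be of finite type over $\QQ$, and fix a point of $V_\kk$. There is a graph $\Gamma$ in which every line is joined to at least three points, an open subscheme $\Inc^\circ\subseteq\Inc(\Gamma)$, and a smooth morphism $\Inc^\circ\to V_\kk$ whose image contains the given point.
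\end{theorem}

\begin{proof}
See Lee--Vakil~\cite[Theorem~1.3 and \S2.1]{LV}. Their configurations have four points fixed at the standard frame, and we take the product of their scheme with $\operatorname{PGL}(3)$.
\end{proof}

\begin{lemma}\label{lem:enlarge}
In Theorem~\ref{thm:mnev} we may assume in addition that $\Gamma$ is connected, and that the image in $V_\kk$ of a point of $\Inc^\circ$ depends only on the unlabelled set $\{\Pi_v\}$.
\end{lemma}

\begin{proof}
Add a general point $o$, the lines joining $o$ to each old point, and a general third point on each of these lines. This makes $\Gamma$ connected. Next, add general lines through the old points, each carrying two new general points, until the valencies of the old points are pairwise distinct and exceed those of all new points. The new incidence scheme is smooth and surjective over the old one. In an unlabelled configuration, the old points can now be recognised by their valencies, and they determine the old lines.
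\end{proof}

\subsection{From configurations to modules}
Fix $\Gamma$ as in Lemma~\ref{lem:enlarge}. For a configuration $(\Pi_v)$, set
\[
W_v^0:=\Pi_v,\qquad W_v^1:=\kk,\qquad W_v:=W_v^0\oplus W_v^1,\qquad W:=\bigoplus_vW_v=W^0\oplus W^1.
\]
For $1\leq j\leq3$, let $\pi_j\colon W^0\to W^1$ be given on each $\Pi_v$ by the $j$-th coordinate, and set $\pi_4:=0$. Each edge $e=(v,v')$ from a point to a line gives an inclusion $\iota_e\colon W_v\to W_{v'}$. For scalars $\lambda_v,\mu_v,c_e,a_j,b_j$, define endomorphisms of $W$ by
\begin{equation}\label{eqn:XY}
X_1=\sum_v\lambda_v\id_{W_v},\qquad X_2=\sum_v\mu_v\id_{W_v}+\sum_ec_e\iota_e,\qquad Y_j=a_j\id_{W^0}+b_j\id_{W^1}+\pi_j
\end{equation}
for $1\leq j\leq4$. Each $X_i$ commutes with each $Y_j$. We impose the following nonempty open conditions: the $\lambda_v$ are distinct, the $c_e$ are nonzero, $a_4\neq b_4$, and none of the six operators has two eigenvalues, possibly equal, whose sum is zero.

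Given six further endomorphisms $X_i',Y_j'$ of $W$, the formulae
\begin{equation}\label{eqn:module}
\xi_i=\xi_0(X_i+\eta_0X_i')\quad(i=1,2),\qquad\eta_j=\eta_0(Y_j+\xi_0Y_j')\quad(1\leq j\leq4)
\end{equation}
make $D\otimes W$ into a $\Lambda$-module. The configuration, the scalars and the $X_i',Y_j'$ together are parametrised by a scheme $\mathcal P$ that is smooth and surjective over $\Inc(\Gamma)$. Write $Q(q)$ for the module defined by $q\in\mathcal P$.

\begin{proposition}\label{prop:smooth}
For every $r\geq0$, the morphism $\mathcal P\to\fM_\Lambda$ sending $q$ to $Q(q)\oplus\Lambda^r$ is smooth.
\end{proposition}

\begin{proof}
Let $T\to\overline T$ be a surjection of Artinian local $\kk$-algebras with residue field $\kk$, with kernel $J$. Let $\overline q\in\mathcal P(\overline T)$, and let $Q$ be a $\Lambda\otimes T$-module, free over $T$, with an isomorphism
\[
Q\otimes_T\overline T\cong Q(\overline q)\oplus(\Lambda\otimes\overline T)^r.
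\]
We must lift both $\overline q$ and this isomorphism to $T$.

\smallskip\noindent\emph{Step 1: the free summand.} The inclusion of the free summand lifts to a map $(\Lambda\otimes T)^r\to Q$, which is split injective over $T$. Its cokernel $Q'$ is a flat lift of $Q(\overline q)$. As $\Lambda$ is self-injective, induction on length gives $\Ext^1_{\Lambda\otimes T}(Q',\Lambda\otimes M)=0$ for every finite $T$-module $M$. The case $M=T$ shows that $Q\to Q'$ splits. The case $M=J$ shows that the splitting can be chosen to lift the given one. So we may assume $r=0$.

\smallskip\noindent\emph{Step 2: the form \eqref{eqn:module}.} Lifting a basis gives $Q=D\otimes W$ for a free $T$-module $W$. For $i=1,2$, write $\xi_i=L+\xi_0\widetilde X$, where $L$ and $\widetilde X$ are matrices over the local ring $T[\eta_0]/(\eta_0^2)$. The relation $\xi_i^2=0$ gives $L\widetilde X+\widetilde XL=0$. By the condition on eigenvalues, the operator $L\mapsto L\widetilde X+\widetilde XL$ is invertible modulo the maximal ideal, and hence invertible. So $L=0$. The same argument applies to each $\eta_j$. Thus the action has the form \eqref{eqn:module} for some operators lifting the given ones, and $\xi_i\eta_j=\eta_j\xi_i$ gives $X_iY_j=Y_jX_i$.

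\smallskip\noindent\emph{Step 3: the operators $Y_j$.} The generalised eigenspaces of the commuting operators $X_1$ and $Y_4$ give a decomposition $W=\bigoplus_v(W_v^0\oplus W_v^1)$ that lifts the given one. Each $Y_j$ preserves each $W_v$. Each block $W_v\to W_{v'}$ of $X_2$ commutes with all the $Y_j$, and in particular it preserves the upper index. If $(v,v')$ is an edge, this block is split injective over $T$ and maps $W_v^1$ onto $W_{v'}^1$.

Fix a line $v'$ and three points $v$ joined to it. The images of the three modules $W_v^0$ are pairwise complementary summands of the rank two module $W_{v'}^0$. The component $W_{v'}^1\to W_{v'}^0$ of $Y_j$ takes values in each of them, so it vanishes. The component $W_{v'}^0\to W_{v'}^0$ preserves each of them, so it is a scalar $a_j$. The component on the rank one module $W_{v'}^1$ is a scalar $b_j$. By injectivity of the blocks, the same statements hold with the same scalars at every point joined to $v'$. Since $\Gamma$ is connected, the $Y_j$ have the form \eqref{eqn:XY} for some maps $\pi_j\colon W_v^0\to W_v^1$, with $\pi_4=0$.

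\smallskip\noindent\emph{Step 4: the configuration.} Lift the given generator of each $W_v^1$. Then $(\pi_1,\pi_2,\pi_3)$ identifies $W_v^0$ with a direct summand $\Pi_v\subset T^3$. A map $W_v\to W_{v'}$ that commutes with the $Y_j$ is multiplication by some $c\in T$ with $c\,\Pi_v\subseteq\Pi_{v'}$. In particular, $X_1$ and the diagonal blocks of $X_2$ are scalar on each $W_v$. If $v\neq v'$ and $(v,v')$ is not an edge from a point to a line, then the matrix of $\Pi_v\to T^3/\Pi_{v'}$ has a unit entry, so $c=0$. If it is such an edge, then the corresponding block of $X_2$ has $c$ a unit, so $\Pi_v\subseteq\Pi_{v'}$. Therefore $(\Pi_v)\in\Inc(\Gamma)(T)$, and the $X_i$ have the form \eqref{eqn:XY}. This gives the required lift.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:murphy}]
Let $S$ be the surface of Lemma~\ref{lem:surface}. Given $V$ of finite type over $\QQ$ and a point of $V_\kk$, choose $\Gamma$ as in Lemma~\ref{lem:enlarge}. Let $\mathcal P^\circ\subseteq\mathcal P$ be the preimage of $\Inc^\circ$, and choose $q\in\mathcal P^\circ$ over the given point. Proposition~\ref{prop:cover} and \eqref{eqn:forget} provide an open subscheme $\mathcal U\subseteq\Hilb^n(S)$ and a smooth morphism $\mathcal U\to\fM_\Lambda$ whose image contains $Q(q)\oplus\Lambda^r$ for some $r$. The fibre product
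\[
\mathcal Z:=\mathcal U\times_{\fM_\Lambda}\mathcal P^\circ
\]
is a scheme of finite type, namely the scheme of isomorphisms between two families of modules. It has a point over $q$. It is smooth over $\mathcal P^\circ$, and hence over $V_\kk$, and it is smooth over $\mathcal U$ by Proposition~\ref{prop:smooth}. This proves (i).

For (ii), we may shrink the given variety so that it is a connected component $V_0$ of $V_\kk$ for some nonsingular $V$ of finite type over $\QQ$. Carry out the construction for a point of $V_0$, and let $\mathcal Z_0$ be an irreducible component of $\mathcal Z$ lying over $V_0$. By flatness, $\mathcal Z_0$ dominates both $V_0$ and a component $H$ of $\Hilb^n(S)$.

Suppose that two points of $\mathcal Z_0$, lying over $q$ and $q'$, have the same image in $H$. The Krull--Schmidt theorem gives $Q(q)\cong Q(q')$. By \eqref{eqn:module}, this module determines $W=Q(q)/(\xi_0,\eta_0)Q(q)$ together with the $Y_j$. These in turn determine the representation $(\pi_1,\pi_2,\pi_3)\colon W^0\to W^1$ of the Kronecker quiver with three arrows. Its indecomposable summands are the $W_v$, and the isomorphism class of $W_v$ determines $\Pi_v$. By Lemma~\ref{lem:enlarge}, the two points have the same image in $V_0$. The image of $\mathcal Z_0$ in $H\times V_0$ therefore projects injectively to $H$. In characteristic zero, its closure is then the graph of a dominant rational map $H\dashrightarrow V_0$.
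\end{proof}

\section{On surfaces with rational singularities}

In this section we prove Theorem~\ref{thm:rational} and Corollary~\ref{cor:toric}. We begin with a standard reduction that is valid for every normal surface $S$.

\subsection{Reduction to elementary components}
Let $p_1,\dots,p_l$ be the singular points of $S$. In the next statement we count the point $\Hilb^0(S)$ as an elementary component.

\begin{lemma}\label{lem:elementary}
The components of $\Hilb^n(S)$ correspond bijectively to tuples $(H_1,\dots,H_l)$, where $H_i\subseteq\Hilb^{m_i}(S)$ is elementary at $p_i$ and $m_0:=n-\sum_{i\geq 1} m_i\geq0$. The component defined by such a tuple is birational to $\Sym^{m_0}(S)\times\prod_iH_i$.
\end{lemma}

\begin{proof}
Taking unions defines an \'etale morphism to $\Hilb^n(S)$ from the locus of disjoint subschemes in $\Hilb^{m_0}(S^{\mathrm{reg}})\times\prod_{i\geq1}\Hilb^{m_i}(S)$; compare \cite[Corollary~6.5]{CY}. The first factor is irreducible by \cite{Fogarty}. Hence each product $\Hilb^{m_0}(S^{\mathrm{reg}})\times\prod H_i$ maps injectively onto a dense subset of a component, and the general member of that component recovers the $H_i$.

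Conversely, a general point of any component lies on no other component, and the lengths $m_i$ at the points $p_i$ are constant near it. Every component of $\Hilb^{m_i}(S)$ through its part at $p_i$ is therefore elementary.
\end{proof}

\subsection{The general ideal of an elementary component}
Let $(A,\fm)$ be the complete local ring of a rational singularity $p\in S$ of multiplicity $e$. Let $\pi\colon\tS\to\Spec A$ be the minimal resolution, with canonical divisor $K$ and exceptional locus $E$. We recall the following facts from Artin~\cite{Artin} and Lipman~\cite{Lipman}. The components of $E$ are nonsingular rational curves, and $\omega=H^0(\cO_{\tS}(K))$. The fundamental cycle $Z_f$ satisfies $Z_f^2=-e$ and $B_{kZ_f}=\fm^k$. If $-Z$ is nef, then
\begin{equation}\label{eqn:RR}
\dim A/B_Z=-\tfrac12Z\cdot(Z+K)\qquad\text{and}\qquad\dim B_Z/\fm B_Z=1-Z\cdot Z_f.
\end{equation}
We also need one result on reflexive modules.

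\begin{theorem}[Artin--Verdier, Esnault]\label{thm:full}
For a reflexive $A$-module $M$, the sheaf $\cF=\pi^*M/\mathrm{torsion}$ is locally free, it is generated by the sections in $M$, and $H^1(\cF^\vee(K))=0$.
\end{theorem}

\begin{proof}
See \cite[Lemma~1.1]{AV} and \cite[\S2]{Esnault}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rational}(i)]
For a cycle $Z$ with $-Z$ nef, let $H_Z\subseteq H$ be the set of ideals satisfying
\[
I\subseteq B_Z,\qquad I\cO_{\tS}=\cO_{\tS}(-Z),\qquad I\omega=B_Z\omega.
\]
The first condition is closed. Where it holds, the second is open because $E$ is proper, and the third is open by Nakayama's lemma. Since the intersection form is negative definite, \eqref{eqn:RR} shows that only finitely many $H_Z$ are nonempty. It therefore suffices to prove that an ideal $I\in H$ lying on no other component is in the closure of some $H_Z$.

Choose generators $f_0,\dots,f_w$ of $I$, giving an exact sequence
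\[
0\longrightarrow M\stackrel{\alpha}{\longrightarrow}A^{w+1}\longrightarrow I\longrightarrow0
\]
with $M$ reflexive of rank $w$. We regard $\alpha$ as an element of $(M^\vee)^{w+1}$. The sequence trivialises $\det M^\vee$ on the punctured spectrum. Since $A$ is normal, the signed $w$-fold wedge products of any $\beta\in(M^\vee)^{w+1}$ are then elements $f_i(\beta)\in A$. They satisfy $\sum_if_i(\beta)\beta_i=0$ and $f_i(\alpha)=f_i$.

Let $\cF=\pi^*(M^\vee)/\mathrm{torsion}$. The trivialisation identifies $\det\cF$ with $\cO_{\tS}(-Z)$ for an exceptional cycle $Z$, and $-Z$ is nef because $\cF$ is globally generated. As $\cF$ has rank $w$ and $E$ is a curve, some $\beta\in(M^\vee)^{w+1}$ generates $\cF$ along $E$, and hence everywhere. Put $\alpha_t:=(1-t)\alpha+t\beta$, and for $c\in\kk$ let $I_c$ be the ideal generated by the $f_i(\alpha_c)$. For all but finitely many $c$, the tuple $\alpha_c$ generates $\cF$, and we obtain an exact sequence
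\[
0\longrightarrow\cF^\vee\xrightarrow{\ \alpha_c\ }\cO_{\tS}^{w+1}\xrightarrow{(f_i(\alpha_c))}\cO_{\tS}(-Z)\longrightarrow0.
\]
Thus $I_c\subseteq B_Z$ and $I_c\cO_{\tS}=\cO_{\tS}(-Z)$. Twisting by $K$ and applying Theorem~\ref{thm:full} gives
\[
I_c\,\omega=H^0(\cO_{\tS}(K-Z))\supseteq B_Z\omega,
\]
so $I_c\omega=B_Z\omega$.

It remains to show that the $I_c$ form a family in $H$ for $c$ near $0$. Set
\[
C:=A[t]/(f_i(\alpha_t))\qquad\text{and}\qquad\widehat C:=A[[t]]/(f_i(\alpha_t)).
\]
Every relation $\alpha(m)$ among the $f_i$ lifts to the relation $\alpha_t(m)$ among the $f_i(\alpha_t)$. Hence $\widehat C$ is flat over $\kk[[t]]$, and by completeness it is free of rank $n$. The resulting morphism $\Spec\kk[[t]]\to\Hilb^n(S)$ factors through $H$, the only component through $I$. Since $H$ is elementary, $\fm^n\widehat C=0$.

The finite $\kk[t]$-modules $C/\fm^{n+1}C$ and $C/\fm^nC$ therefore both have completion $\widehat C$ at $t=0$. So they are equal and locally free of rank $n$ over a neighbourhood of $0\in\mathbb{A}^1$. For $c$ in this neighbourhood, Nakayama's lemma gives $\fm^n\subseteq I_c$, so the fibre at $c$ is $A/I_c$. This flat family over an irreducible curve passes through $I$, so it lies in $H$, and its general member lies in $H_Z$.

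Finally, if $I\omega=B_Z\omega$, then $B_Z\psi(\omega)=I\psi(\omega)\subseteq I$ for every $\psi\colon\omega\to A$. Hence $\tr(\omega)B_Z\subseteq I$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:toric}]
By Theorem~\ref{thm:rational}(i), an elementary component $H\subseteq\Hilb^m(S)$ is contained in a Grassmannian of subspaces of $B_Z/\fm B_Z$. That Grassmannian is irreducible, so it equals $H$.

The first formula in \eqref{eqn:RR} gives $-Z^2\leq2m+O(\sqrt m)$. The second, with the Cauchy--Schwarz inequality, gives $\dim B_Z/\fm B_Z\leq1+\sqrt{-eZ^2}$. Therefore $\dim H\leq em/2+O(\sqrt m)$, and Lemma~\ref{lem:elementary} gives the upper bound on $\dim\Hilb^n(S)$.

For the lower bound, reduced subschemes form a family of dimension $2n$. At a point of multiplicity $e$, take $k$ maximal with $\dim A/\fm^{k+1}\leq n$, so that $n=ek^2/2+O(k)$. The space $\fm^k/\fm^{k+1}$ has dimension $ek+1$, so its middle Grassmannian has dimension $en/2+O(\sqrt n)$. Adding fixed reduced points embeds this Grassmannian in $\Hilb^n(S)$.
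\end{proof}

\subsection{Unirationality}
Irreducible components and their unirationality are unaffected by an extension of algebraically closed fields, so we may assume that $\kk$ is uncountable. In this subsection, $\pi\colon\tS\to S$ denotes the minimal resolution of an affine neighbourhood of $p$ containing no other singular point. We call a class of coherent sheaves on $\tS$ \emph{parametrised} if it consists of the members of countably many flat families whose bases are affine spaces.

\begin{lemma}\label{lem:extensions}
Let $\mathcal A$ and $\mathcal B$ be parametrised classes, with every sheaf in $\mathcal B$ supported on $E$. Suppose that $\Ext^2(G,T)=0$ for all $G\in\mathcal A$ and $T\in\mathcal B$. Then the class of all extensions $0\to T\to G'\to G\to0$ is parametrised, by families of such extensions.
\end{lemma}

\begin{proof}
Pull back one family $\mathcal G$ from $\mathcal A$ and one family $\mathcal T$ from $\mathcal B$ to the product $V$ of their bases. The complex $R\Hom(\mathcal G,\mathcal T)$ is perfect over $V$ and commutes with base change, and its fibres have no cohomology in degrees above one. Hence the finite $\kk[V]$-module $\Ext^1(\mathcal G,\mathcal T)$ surjects onto $\Ext^1(\mathcal G_v,\mathcal T_v)$ for every $v\in V$. If it has $\rho$ generators, then their universal linear combination is a family of extensions over $V\times\mathbb{A}^\rho$ that contains every extension of $\mathcal G_v$ by $\mathcal T_v$.
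\end{proof}

\begin{lemma}\label{lem:pure}
The class of coherent sheaves that are set-theoretically supported on $E$ and have no nonzero subsheaf of finite length is parametrised.
\end{lemma}

\begin{proof}
First consider sheaves supported on one component $E_1\cong\mathbb{P}^1$, with normal bundle $\cO(-b)$. The groups $H^1(T_{\mathbb{P}^1}(jb))$ and $H^1(\cO(jb))$ vanish for $j\geq1$. By Grauert's criterion~\cite[\S4]{Grauert}, the formal neighbourhood of $E_1$ is isomorphic to that of the zero section in $\cO(-b)$. Our sheaves therefore correspond to pairs consisting of a vector bundle $\mathcal V$ on $\mathbb{P}^1$ and a nilpotent map $\theta\colon\mathcal V\to\mathcal V(-b)$. Every such map is nilpotent, because the coefficients of its characteristic polynomial are sections of line bundles of negative degree. There are countably many bundles $\mathcal V$, and for each of them the maps $\theta$ form an affine space.

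Now argue by induction on the number of components of the support. Let $T'\subseteq T$ be the largest subsheaf supported on $E_1$. Then $T''=T/T'$ is supported on the other components and has no nonzero subsheaf of finite length. For any two sheaves of these kinds, Serre duality gives
\[
\Ext^2(T'',T')\cong\Hom(T',T''(K))^*=0,
\]
so Lemma~\ref{lem:extensions} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rational}(ii)]
Let $I\in H$ be general and put $G:=\pi^*I$. A presentation of $I$ pulls back to an exact sequence $\cO_{\tS}^{\,b}\to\cO_{\tS}^{\,a}\to G\to0$. Since the singularity is rational, every quotient of a trivial bundle on $\tS$ has vanishing $H^1$. It follows that $H^1(G)=0$ and that $I\to H^0(G)$ is surjective. This map is also injective, because $I$ is torsion-free.

By part (i), there is an exact sequence
\begin{equation}\label{eqn:G}
0\longrightarrow T\longrightarrow G\longrightarrow\cO_{\tS}(-Z)\longrightarrow0
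\end{equation}
with $T$ supported on $E$. The long exact sequence shows that
\begin{equation}\label{eqn:open}
H^0(T)=0\qquad\text{and}\qquad B_Z\longrightarrow H^1(T)\text{ is surjective},
\end{equation}
and the kernel of this surjection is $I$. In particular, $T$ belongs to the class of Lemma~\ref{lem:pure}.

We have $\Ext^2(\cO_{\tS}(-Z),T)=H^2(T(Z))=0$ for every $T$ in that class. By Lemma~\ref{lem:extensions}, the sequences \eqref{eqn:G} lie in countably many families over affine spaces. In each family the conditions \eqref{eqn:open} are open. Where they hold, the spaces $H^1(T)$ form a vector bundle, so the kernels of $B_Z\to H^1(T)$ form a flat family of ideals.

We obtain countably many morphisms from open subsets of affine spaces to $\Hilb^n(S)$ whose images cover a dense open subset of $H$. As $\kk$ is uncountable, the closure of one image contains $H$. That closure is irreducible, so it equals $H$.
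\end{proof}

\section{The components for cones over rational normal curves}

We conclude by proving Theorem~\ref{thm:cones}. We use the notation of Section~\ref{sec:grass} with $F=P$. For $m=k+d\binom k2+s$ and $N=kd$, the Grassmannian $G_m$ consists of the ideals $I_U\subset R$ with $U\subseteq P_N$ of codimension $s$. The one missing ingredient is the following deformation.

\begin{lemma}\label{lem:deform}
If $m$ satisfies the first inequality in \eqref{eqn:admissible} but not the second, then $G_m$ is not an irreducible component of $\Hilb^m(C_d)$.
\end{lemma}

\begin{proof}
Let $U$ be general. We first find an integer $1\leq a<d$ and a nonzero form $f\in(U:P_{d-a})$ such that, for the ideal $J:=Pf+PU$, the socle of $P/J$ is nonzero in degree $N+a-2$.

If $s=0$, take $a=1$ and any nonzero $f\in P_{N-d+1}$. Then $J_N=P_N$, while $\dim J_{N-1}=d-1<N$.

If $s>0$, then the first inequality forces $d\geq3$, and we take $a=2$. Since $(d-1)(s+1)\leq N+1$, Lemma~\ref{lem:binary}(ii) provides $f$. The same inequality gives $2(N-s)\geq N$, so $J_{N+1}=P_{N+1}$ by Lemma~\ref{lem:binary}(i), while $J_N=U\neq P_N$.

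In both cases $J\cap R=I_U$, and $J$ is minimally generated by $f$ and some forms $u_1,\dots,u_g$ of degree $N$. By the Hilbert--Burch theorem, these generators are the signed maximal minors of a $(g+1)\times g$ matrix of syzygies, whose rows are indexed by the generators. The socle element gives a column of degree $N+a$. The entry of this column in the row of $f$ has degree $d$. Add a parameter $t$ to this entry. The minors become
\[
f,\quad u_1+th_1,\quad\dots,\quad u_g+th_g\qquad\text{with }h_i\in P_{N-d}.
\]
Up to sign, the $h_i$ are the cofactors along one column of the submatrix with determinant $\pm f$, so some $h_i$ is nonzero.

All syzygies lift, so the quotient of $\kk[[x,y,t]]$ by these minors is finite and flat over $\kk[[t]]$. It is graded by $\ZZ/d$, with $t$ in degree zero. Its part of degree zero is a direct summand, and hence a flat deformation of $R/I_U$. The ideal of this deformation contains the $u_i+th_i$, so it is not contained in $\fm^k[[t]]$. We have found a morphism $\Spec\kk[[t]]\to\Hilb^m(C_d)$ through a general point of $G_m$ that does not factor through $G_m$. Hence $G_m$ is not a component.
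\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cones}]
Let $H\subseteq\Hilb^m(C_d)$ be elementary. The minimal resolution of $C_d$ has one exceptional curve, so the ideals $B_Z$ are the powers of $\fm$. Corollary~\ref{cor:toric} gives $H=G_m$, and Theorem~\ref{thm:rational}(i) gives $I_U\omega=\fm^k\omega$ for general $U$. Since $\omega=\bigoplus_{j\geq1}P_{jd-2}$, the lowest degree part of this equation reads
\[
P_{d-2}U=P_{N+d-2}.
\]
By Lemma~\ref{lem:binary}(i), this is the first inequality in \eqref{eqn:admissible}. Lemma~\ref{lem:deform} then gives the second, so $m$ is admissible.

Conversely, let $m$ be admissible, which forces $d\geq3$, and let $U$ be general. If $2s\leq N$, then Lemma~\ref{lem:binary} gives $P_1U=P_{N+1}$ and $(U:P_{d-2})=0$, so \eqref{eqn:rigid} holds with $a=2$. If $2s>N$, then the same lemma gives $P_{d-2}U=P_{N+d-2}$ and $(U:P_1)=0$, so \eqref{eqn:rigid} holds with $a=d-1$. By Proposition~\ref{prop:rigid}, $G_m$ is an elementary component, and the Hilbert scheme is nonsingular at its general point.

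Lemma~\ref{lem:elementary} now gives the list of components of $\Hilb^n(C_d)$. The \'etale morphism in the proof of that lemma shows that the Hilbert scheme is nonsingular at the general point of each one.
\end{proof}

\end{document}
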